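# A short proof of the Hmidi–Keraani theorem for the supercritical quasi-geostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hmidi and Keraani proved that the supercritical dissipative quasi-geostrophic equation is locally well posed in critical Besov spaces over $L^p$, $1\le p\le\infty$, and globally well posed for data that are small in $\dot B^{1-\alpha}_{\infty,1}$. We give a short self-contained proof. A scaling identity writes the fractional Laplacian as a superposition of operators $I-K_\lambda$, where $K_\lambda$ is a band-limited average. This gives the damping of high frequencies in every $L^p$ at once. One weighted Gronwall inequality then gives local and global existence together. The smallness constant is independent of all parameters, including $\alpha$.

## 1. Introduction

### The theorem

Let $\Lambda=(-\Delta)^{1/2}$ and $R^\perp=\nabla^\perp\Lambda^{-1}$. On $\mathbb R^2$ consider

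$$\partial_t\theta+v\cdot\nabla\theta+\Lambda^\alpha\theta=0,\qquad v=R^\perp\theta,\qquad \theta(0)=\theta^0. \tag{QG}$$

Put $\mathcal X^s_p=B^s_{p,1}$ for $p<\infty$, and $\mathcal X^s_\infty=B^s_{\infty,1}\cap\dot B^0_{\infty,1}$. We write $f_j$, $j\in\mathbb Z$, for the homogeneous dyadic blocks of $f$.

**Theorem 1.** *There is an absolute constant $\eta>0$ with the following property. Let $0\le\alpha<1$, $1\le p\le\infty$, $s\ge 1+\frac2p-\alpha$ and $\theta^0\in\mathcal X^s_p$. Suppose that $T\in(0,\infty]$ satisfies*

$$E(T):=\sum_{j\in\mathbb Z}2^j\min(T,2^{-j\alpha})\,\|\theta^0_j\|_{L^\infty}\le\eta .$$

*Let $J=[0,T]$, or $J=[0,\infty)$ if $T=\infty$. Then (QG) has a unique solution*

$$\theta\in C(J;\mathcal X^s_p)\cap L^1(J;\dot B^{s+\alpha}_{p,1}).$$

We have $E(\infty)=\|\theta^0\|_{\dot B^{1-\alpha}_{\infty,1}}<\infty$, and $E(T)\to0$ as $T\to0$ by dominated convergence. So every datum has a local solution, and the solution is global if $\|\theta^0\|_{\dot B^{1-\alpha}_{\infty,1}}\le\eta$. This is the full statement of the main theorem of Hmidi and Keraani [HK, Theorem 1.1].

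### Earlier proofs

Chae and Lee [CL] treated small data in $B^{2-\alpha}_{2,1}$. For general $p$, the main difficulty is to show that $\Lambda^\alpha$ damps the block $\theta_j$ at rate $2^{j\alpha}$ in the presence of transport. The maximum principle of Córdoba and Córdoba [CC] does not give this rate.

- Hmidi and Keraani [HK] pass to Lagrangian coordinates. They estimate the commutator of $\Lambda^\alpha$ with the flow, localize a second time using Vishik's lemma, absorb the errors on short time intervals, and glue the intervals together. Critical local existence needs a further commutator estimate and a bootstrap in $\widetilde L^2_t\dot B^{1-\alpha/2}_{\infty,1}$.
- Chen, Miao and Zhang [CMZ1] obtain the damping for $2\le p<\infty$ from a nonlinear Bernstein inequality.
- Wang and Zhang [WZ] obtain it for $p=\infty$ from a frequency localized maximum principle, and deduce well-posedness in critical Besov spaces over $L^\infty$. See [CR, LZ] for recent work on this principle.
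- Li [Li] proves $\|e^{-t\Lambda^\alpha}f_j\|_{L^p}\le e^{-ct2^{j\alpha}}\|f_j\|_{L^p}$ for all $1\le p\le\infty$ and $0<\alpha<2$, with $c=c(d,\alpha)$. He perturbs the symbol near the origin and shows that the perturbed heat kernel stays positive, using the two-sided pointwise bounds for stable densities [BG].

The shortest route to the full theorem that I know of in the literature replaces the Lagrangian part of [HK] by Li's theorem and keeps the nonlinear arguments.

### What is new

**1. The damping follows from a scaling identity.** If $K_\lambda$ is convolution with a radial probability density whose spectrum lies in $\{|\xi|\le\lambda\}$, obtained by dilating a fixed Schwartz density, then

$$\Lambda^\alpha=\kappa\int_0^\infty (I-K_\lambda)\,d(\lambda^\alpha). \tag{1}$$

On a function with spectrum in $\{|\xi|\ge\mu\}$, the part $\lambda<\mu$ of the integral is exactly multiplication by $\kappa\mu^\alpha$. The remaining part is dissipative in every $L^p$, because $K_\lambda$ is a contraction. This needs no bounds on stable densities, no singular integral formula, no commutator with the flow, no compactness, and no distinction between values of $p$. The rate is uniform in $\alpha$.

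**2. One inequality gives the existence time.** We propagate the norm that defines $E(T)$. For $V(t)=\int_0^t\|\theta\|_{\dot B^1_{\infty,1}}$ this gives

$$V(t)\le C e^{CV(t)}E(T)\qquad(t\le T).$$

It replaces the three arguments of [HK] for small, subcritical and large critical data, and it removes the need for the $\widetilde L^2_t$ estimates.

We also give the construction of the solution in full, and recover the linear smoothing estimate of [HK] as Corollary 5.

Several ideas are borrowed. That one should exploit positivity together with the irrelevance of low frequencies is Li's observation. Identity (1) is Bochner's subordination formula with the Gaussian replaced by a Fejér-type kernel, in the spirit of Pólya's criterion. The shift by $N$ in Lemma 2 is the uniformization trick for Markov generators. Frequency weights depending on $T$ are used for compressible flows in [CMZ2]. Lemmas 3 and 6 are standard paraproduct estimates (see [BCD]), which we prove for completeness.

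## 2. Notation and elementary facts

We work on $\mathbb R^d$, with $d=2$ whenever $R^\perp$ appears, and $0\le\alpha<1$. We write $\|\cdot\|_p$ for the $L^p$ norm. The constants $c$ and $C$ depend only on $d$ and on fixed cutoffs. Any other dependence is shown by a subscript. The *spectrum* of $f$ is the support of $\hat f$.

Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ near $\{|\xi|\le1\}$. Set

$$S_j=\chi(2^{-j}D),\qquad P_j=S_j-S_{j-1},\qquad f_j=P_jf .$$

The spectrum of $f_j$ lies in $\{2^{j-1}<|\xi|<2^{j+1}\}$. Put

$$\|f\|_{\dot B^s_{p,1}}=\sum_j2^{js}\|f_j\|_p,\qquad |f|_\sigma=\|f\|_{\dot B^\sigma_{\infty,1}} .$$

For $s>0$ we have $B^s_{p,1}=L^p\cap\dot B^s_{p,1}$. Young's inequality and scaling show that the $S_j$ are uniformly bounded on $L^p$, and give the usual Bernstein inequalities:

$$\begin{gathered}
\|\nabla S_jf\|_p\le C2^j\|f\|_p,\qquad \|f_j\|_p\le C2^{-j}\|\nabla f\|_p,\qquad \|S_jf\|_\infty\le C2^{jd/p}\|f\|_p,\\
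\|R^\perp f_j\|_p\le C\|f_j\|_p,\qquad \|\Lambda^\alpha f_j\|_p\le C2^{j\alpha}\|f_j\|_p .
\end{gathered}\tag{2}$$

For $m\ge0$, let $Y^m_p$ be the Banach space of those $f\in L^p$ with $f=\sum_jf_j$ and

$$\|f\|_{Y^m_p}=\sum_j(1+2^j)^m\|f_j\|_p<\infty .$$

Let $B=Y^0_\infty$, whose norm is $|\cdot|_0$. When $|f|_0<\infty$, $R^\perp f$ means $\sum_jR^\perp f_j$. For $f\in B$, (2) gives

$$\|f\|_\infty+\|R^\perp f\|_\infty\le C|f|_0,\qquad \|\nabla f\|_\infty+\|\nabla R^\perp f\|_\infty\le C|f|_1 . \tag{3}$$

Solutions are understood in the sense of distributions and are weakly continuous in time. Here $v\cdot\nabla\theta=\operatorname{div}(v\theta)$, and $\Lambda^\alpha$ acts on $L^p$ by duality, since it maps Schwartz functions into $L^1\cap L^\infty$.

In Sections 3 and 4, $T$ is finite and $v\in L^1(0,T;\mathrm{Lip})$ is divergence free. Its flow preserves measure. Hence, if $f$ is absolutely continuous in time with values in $C^1_{\rm loc}$, integration along characteristics gives

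$$\|f(t)\|_p\le\|f(0)\|_p+\int_0^t\|(\partial_t+v\cdot\nabla)f\|_p\,d\tau,\qquad 1\le p\le\infty. \tag{4}$$

## 3. Damping

Let $k$ be the square of a real radial Schwartz function with spectrum in $\{|\xi|\le\frac12\}$, normalized so that $\int k=1$. Let $K_\lambda$ be convolution with $\lambda^dk(\lambda\,\cdot)$. Since $k$ is an even probability density, Young's inequality and Taylor's formula give

$$\|K_\lambda f\|_p\le\|f\|_p,\qquad \|f-K_\lambda f\|_p\le C\lambda^{-2}\|\nabla^2f\|_p . \tag{5}$$

Also $0\le1-\hat k(\xi)\le C|\xi|^2$, and $\hat k(\xi)=0$ for $|\xi|\ge1$.

Let $\alpha>0$ and write $d(\lambda^\alpha)=\alpha\lambda^{\alpha-1}d\lambda$. For a unit vector $e$, the substitution $\lambda\mapsto|\xi|\lambda$ gives

$$\int_0^\infty\big(1-\hat k(\xi/\lambda)\big)\,d(\lambda^\alpha)=\frac{|\xi|^\alpha}{\kappa},\qquad \frac1\kappa=1+\int_1^\infty\big(1-\hat k(e/\lambda)\big)\,d(\lambda^\alpha).$$

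The last integral lies between $0$ and $C\alpha/(2-\alpha)\le C$. So $c\le\kappa\le1$, where $c\in(0,1]$ depends only on $d$. We fix this $c$.

This proves (1) on Schwartz functions. By (5) and duality, (1) holds on $W^{2,p}$, with the integral converging absolutely in $L^p$.

The next lemma includes a viscosity $\varepsilon$, which is used only to construct solutions.

**Lemma 2.** *Let $1\le p\le\infty$ and $\varepsilon,\mu\ge0$. Let $f$ be as in (4), bounded in $W^{4,p}$ on $[0,T]$, with spectrum in $\{|\xi|\ge\mu\}$. Suppose that*

$$\partial_tf+v\cdot\nabla f+\Lambda^\alpha f-\varepsilon\Delta f=g .$$

*Then, with $\nu=c\mu^\alpha$ (and $\nu=c$ if $\alpha=0$),*

$$\|f(t)\|_p\le e^{-\nu t}\|f(0)\|_p+\int_0^te^{-\nu(t-\tau)}\|g(\tau)\|_p\,d\tau .$$

*Proof.* Let $N$ be large. Below, $o(1)$ tends to $0$ as $N\to\infty$, uniformly on $[0,T]$.

If $\alpha>0$, write $N=\kappa M^\alpha$ with $M>\mu$. Since $K_\lambda f=0$ for $\lambda<\mu$, identity (1) reads

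$$(N-\Lambda^\alpha)f=\kappa\int_\mu^MK_\lambda f\,d(\lambda^\alpha)-\kappa\int_M^\infty(f-K_\lambda f)\,d(\lambda^\alpha).$$

By (5), the first term has norm at most $(N-\kappa\mu^\alpha)\|f\|_p$, and the second has norm at most $CM^{\alpha-2}\|\nabla^2f\|_p$. Thus

$$\|(N-\Lambda^\alpha)f\|_p\le(N-\nu)\|f\|_p+o(1).$$

For $\alpha=0$ this is trivial. Next, Taylor's formula for the heat semigroup gives

$$\|(N+\varepsilon\Delta)f\|_p\le N\|e^{\varepsilon\Delta/N}f\|_p+\frac{\varepsilon^2}{2N}\|\Delta^2f\|_p\le N\|f\|_p+o(1).$$

Now write the equation as

$$(\partial_t+v\cdot\nabla)(e^{2Nt}f)=e^{2Nt}\big[(N-\Lambda^\alpha)f+(N+\varepsilon\Delta)f+g\big].$$

By (4), the function $y(t)=e^{2Nt}\|f(t)\|_p$ satisfies

$$y(t)\le y(0)+\int_0^t\Big[(2N-\nu)\,y(\tau)+e^{2N\tau}\big(\|g(\tau)\|_p+o(1)\big)\Big]d\tau .$$

Apply Gronwall's lemma, divide by $e^{2Nt}$, and let $N\to\infty$. ∎

## 4. A weighted estimate

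**Lemma 3.** *Let $u$ be Lipschitz and divergence free, and let $f$ be bounded. Put $\mathcal C_jf=P_j(u\cdot\nabla f)-u\cdot\nabla f_j$. Then*

$$\|\mathcal C_jf\|_p\le C\|\nabla u\|_\infty\sum_l2^{-|j-l|}\|f_l\|_p . \tag{6}$$

*If $u=R^\perp f$, then also*

$$\|\mathcal C_jf\|_p\le C\big(\|\nabla u\|_\infty+\|\nabla f\|_\infty\big)\sum_{l\ge j-2}2^{j-l}\|f_l\|_p . \tag{7}$$

*Proof.* Write $f=S_{j-3}f+\sum_{l\ge j-2}f_l$. The series converges weak-$*$ in $L^\infty$, and $\mathcal C_jf(x)$ is the integral of $f$ against an $L^1$ function. So we may apply $\mathcal C_j$ term by term. Put $\tilde u_l=\sum_{|i-l|\le2}u_i$, so that $\|\tilde u_l\|_\infty\le C2^{-l}\|\nabla u\|_\infty$.

*Terms with $|l-j|\le2$.* If $h_j$ is the kernel of $P_j$, then

$$\mathcal C_jf_l(x)=\int h_j(x-y)\,\big(u(y)-u(x)\big)\cdot\nabla f_l(y)\,dy .$$

Since $\int|z||h_j(z)|\,dz\le C2^{-j}$, the norm of this term is at most $C\|\nabla u\|_\infty\|f_l\|_p$.

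*Terms with $l\ge j+3$.* Comparing spectra gives $\mathcal C_jf_l=P_j\operatorname{div}(\tilde u_lf_l)$. Its norm is at most $C2^{j-l}\|\nabla u\|_\infty\|f_l\|_p$.

*The low-frequency term.* Comparing spectra gives $\mathcal C_jS_{j-3}f=P_j(\tilde u_j\cdot\nabla S_{j-3}f)$. Putting $\tilde u_j$ in $L^\infty$ bounds its norm by

$$C\|\nabla u\|_\infty\sum_{l\le j-3}2^{l-j}\|f_l\|_p,$$

which proves (6). If $u=R^\perp f$, putting $\tilde u_j$ in $L^p$ bounds it instead by $C\|\nabla f\|_\infty\sum_{|l-j|\le2}\|f_l\|_p$, which proves (7). ∎

For positive weights $w=(w_j)_{j\in\mathbb Z}$, put $\|f\|_{w,p}=\sum_jw_j\|f_j\|_p$.

**Proposition 4.** *Let $\varepsilon\ge0$ and $p,r\in[1,\infty]$. Let $\theta$ be a bounded solution on $[0,T]$ of*

$$\partial_t\theta+v\cdot\nabla\theta+\Lambda^\alpha\theta-\varepsilon\Delta\theta=F,$$

*with $\|\theta\|_{w,p}\in L^\infty(0,T)$ and $\|F\|_{w,p}\in L^1(0,T)$. Assume one of the following:*

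- *(a) $w_j=2^{j\sigma}$ with $|\sigma|<1$, and $U=\|\nabla v\|_\infty$;*
- *(b) $v=R^\perp\theta$, $\;w_j\le w_{j+1}\le Dw_j$ for all $j$, and $U=\|\nabla v\|_\infty+\|\nabla\theta\|_\infty\in L^1(0,T)$.*

*Then for $0<t\le T$,*

$$\sum_j\frac{w_j\,\|\theta_j\|_{L^r(0,t;L^p)}}{\min(t,2^{-j\alpha})^{1/r}}\le C\exp\Big(C_w\int_0^tU\Big)\Big(\|\theta(0)\|_{w,p}+\int_0^t\|F\|_{w,p}\Big). \tag{8}$$

*The constant $C_w$ depends only on $d$ and $\sigma$ in case (a), and only on $D$ in case (b).*

*Proof.* The block $\theta_j$ solves the same linear equation with right side $g_j=F_j-\mathcal C_j\theta$, where $u=v$. Being band-limited, it is bounded in $W^{4,p}$. Its equation shows that it is absolutely continuous in time with values in $C^1_{\rm loc}$. So Lemma 2 applies with $\mu=2^{j-1}$, and then $\nu\ge\frac c22^{j\alpha}$. Put

$$A_j(t)=\|\theta_j(0)\|_p+\int_0^t\|g_j\|_p\,d\tau,\qquad A=\sum_jw_jA_j .$$

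Lemma 2 and Young's inequality in time give

$$\|\theta_j(t)\|_p\le A_j(t),\qquad \|\theta_j\|_{L^r(0,t;L^p)}\le C\min(t,2^{-j\alpha})^{1/r}A_j(t). \tag{9}$$

In case (a), $\sum_jw_j2^{-|j-l|}\le C_\sigma w_l$. In case (b), $\sum_{j\le l+2}w_j2^{j-l}\le8D^2w_l$. In either case, Lemma 3 gives $\sum_jw_j\|\mathcal C_j\theta\|_p\le C_wU\|\theta\|_{w,p}$. Hence

$$A(t)\le\|\theta(0)\|_{w,p}+\int_0^t\|F\|_{w,p}+C_w\int_0^tU\,\|\theta\|_{w,p}<\infty .$$

The first bound in (9) gives $\|\theta\|_{w,p}\le A$, so Gronwall's lemma bounds $A(t)$. The second bound in (9) then gives (8). ∎

Case (a) with $\varepsilon=0$ is the smoothing estimate of [HK, Theorem 1.2] for a general velocity field, now with a constant independent of $\alpha$.

**Corollary 5.** *In case (a),*

$$\sum_j2^{j(\sigma+\alpha/r)}\|\theta_j\|_{L^r(0,t;L^p)}\le Ce^{C_\sigma\int_0^t\|\nabla v\|_\infty}\Big(\|\theta(0)\|_{\dot B^\sigma_{p,1}}+\|F\|_{L^1(0,t;\dot B^\sigma_{p,1})}\Big).$$

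## 5. Proof of Theorem 1

Now $d=2$. Put $Q(f,g)=R^\perp f\cdot\nabla g=\operatorname{div}(g\,R^\perp f)$.

**Lemma 6.** *For $f,g\in B$ and $m\ge2$,*

$$|Q(f,g)|_0\le C|f|_0\,|g|_1,\qquad \|Q(f,g)\|_{Y^{m-1}_p}\le C_m\|f\|_{Y^m_p}\|g\|_{Y^m_p},$$

*whenever the respective right sides are finite.*

*Proof.* Fix $i,l\in\mathbb Z$ and let $H=2^{2\min(i,l)/p}\|f_i\|_p\|g_l\|_p$. Use the two forms of $Q$, placing the factor of lower frequency in $L^\infty$. By (2),

$$\|P_jQ(f_i,g_l)\|_p\le C2^{\min(j,l)}H .$$

This block vanishes if $j>\max(i,l)+2$. When $i\ge l+3$, it vanishes unless $|j-i|\le2$. So at most five indices $j>l$ contribute, and

$$\sum_j\|P_jQ(f_i,g_l)\|_p\le C2^lH .$$

For $p=\infty$, summing over $i$ and $l$ gives the first claim. Since only $j\le\max(i,l)+2$ contribute, we also have

$$\|Q(f_i,g_l)\|_{Y^{m-1}_p}\le C_m(1+2^{\max(i,l)})^m(1+2^{\min(i,l)})^2\|f_i\|_p\|g_l\|_p .$$

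Summing over $i$ and $l$ gives the second claim. ∎

### Step 0. Embeddings and constants

Since $s\ge1+\frac2p-\alpha$, (2) shows that each $f\in\mathcal X^s_p$ is bounded and satisfies

$$|f|_0+|f|_{1-\alpha}\le C_{p,s}\|f\|_{\mathcal X^s_p},\qquad |f|_1\le|f|_0+C\|f\|_{\dot B^{s+\alpha}_{p,1}} . \tag{10}$$

The difference $a=f-\sum_jf_j=\lim_{n\to\infty}S_{-n}f$ is a constant, by the first inequality in (2). It vanishes if $p<\infty$, by the third.

If $p=\infty$ and homogeneous spaces are taken modulo polynomials, $a$ may be nonzero, but it decouples from the equation. It does not contribute to $v$ or to $\nabla\theta$. Applying $S_{-n}$ to (QG) and letting $n\to\infty$ gives $a'=0$ if $\alpha>0$, and $a'=-a$ if $\alpha=0$. Thus $\theta$ solves (QG) exactly when $a(t)$ solves this ODE and $\theta-a(t)$ solves (QG). We may therefore assume that data and solutions take values in $B$.

### Step 1. Stability and uniqueness

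Let $t_0<\infty$. Let $\theta,\bar\theta\in L^\infty(0,t_0;B)$ solve (QG) with right sides $F,\bar F\in L^1(0,t_0;B)$, and suppose that $\int_0^{t_0}(|\theta|_1+|\bar\theta|_1)\le L$. The difference $\delta=\theta-\bar\theta$ solves

$$\partial_t\delta+R^\perp\theta\cdot\nabla\delta+\Lambda^\alpha\delta=F-\bar F-Q(\delta,\bar\theta).$$

Apply Corollary 5 with $\sigma=0$ and $p=r=\infty$. By (3) and Lemma 6,

$$|\delta(t)|_0\le Ce^{CL}\Big(|\delta(0)|_0+\int_0^t|F-\bar F|_0+\int_0^t|\bar\theta|_1|\delta|_0\Big).$$

Gronwall's lemma gives

$$\sup_{[0,t_0]}|\delta|_0\le C_L\Big(|\delta(0)|_0+\int_0^{t_0}|F-\bar F|_0\Big). \tag{11}$$

By (10), this proves uniqueness in the class of Theorem 1.

### Step 2. Approximate solutions

For $n\ge1$, let $\varepsilon_n=8^{-n}$ and consider

$$\partial_t\theta^n-\varepsilon_n\Delta\theta^n=-Q(\theta^n,\theta^n)-\Lambda^\alpha\theta^n,\qquad \theta^n(0)=(S_n-S_{-n})\theta^0 . \tag{12}$$

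The data converge to $\theta^0$ in $B$. They satisfy $\|\theta^n(0)\|_p\le C\|\theta^0\|_p$, and $\|\theta^n_j(0)\|_q\le C\|\theta^0_j\|_q$ for all $j$ and $q$. Each has finitely many nonzero blocks and lies in $Y^m_p$, where we fix $m=s+5$.

By Lemma 6 and (2), the right side of (12) is a map $Y^m_p\to Y^{m-1}_p$ that is Lipschitz on bounded sets. The heat semigroup is a strongly continuous contraction semigroup on $Y^m_p$. By (2) and the bound $\|\nabla e^{\tau\Delta}f\|_p\le C\tau^{-1/2}\|f\|_p$,

$$\|e^{\tau\Delta}f\|_{Y^m_p}\le C(1+\tau^{-1/2})\|f\|_{Y^{m-1}_p}.$$

The singularity is integrable. So the contraction principle, applied to Duhamel's formula, solves (12) for a time that depends only on $n$, $m$ and the $Y^m_p$ norm of the datum. We obtain a maximal solution

$$\theta^n\in C([0,T_n);Y^m_p)\cap C^1([0,T_n);Y^{m-2}_p),$$

whose $Y^m_p$ norm is unbounded if $T_n<\infty$.

By (2), $Y^{m-2}_p\subset C^1_b$. Also, the $Y^m_p$ norm controls the norms of $W^{4,p}$ and $\dot B^s_{p,1}$, as well as $|\cdot|_\sigma$ for $0\le\sigma\le2$. This justifies every use of Lemma 2 and Proposition 4 below.

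### Step 3. The existence time

Let $V_n(t)=\int_0^t|\theta^n|_1$, and take

$$w_j=2^j\min(T,2^{-j\alpha}).$$

Then $w_j\le w_{j+1}\le2w_j$, whatever the values of $T$ and $\alpha$. Moreover $\|\cdot\|_{w,\infty}\le|\cdot|_{1-\alpha}$ and $\|\theta^n(0)\|_{w,\infty}\le CE(T)$.

Apply Proposition 4(b) in $L^\infty$, with $r=1$ and $F=0$. For $t\le T$, the left side of (8) is at least $V_n(t)$. By (3), $U\le C|\theta^n|_1$. So there is an absolute constant $C_0$ such that

$$V_n(t)\le C_0\,e^{C_0V_n(t)}E(T),\qquad t\in J\cap[0,T_n).$$

Define

$$\eta=\frac{e^{-C_0}}{2C_0}.$$

If $E(T)\le\eta$, the value $V_n(t)=1$ would give $1\le\frac12$. Since $V_n$ is continuous and $V_n(0)=0$, we conclude that

$$V_n<1\quad\text{on }J\cap[0,T_n). \tag{13}$$

The exponential factor in Proposition 4(b) is now bounded in terms of $D$ alone. With $w_j=(1+2^j)^m$ and $r=\infty$, the proposition bounds the $Y^m_p$ norm of $\theta^n$ on $J\cap[0,T_n)$. Hence $\theta^n$ exists on all of $J$.

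With $w_j=4^j$ and $r=\infty$, the proposition in $L^\infty$ gives

$$\sup_J|\theta^n|_2\le C|\theta^n(0)|_2\le C4^n|\theta^0|_0 . \tag{14}$$

Finally, use it in $L^p$ with $w_j=2^{js}$ and $r=1,\infty$, and apply Lemma 2 to $\theta^n$ with $\mu=0$. This gives

$$\sup_J\|\theta^n\|_p+\sum_j2^{js}\sup_J\|\theta^n_j\|_p+\int_J\|\theta^n\|_{\dot B^{s+\alpha}_{p,1}}\le C_s\|\theta^0\|_{B^s_{p,1}} . \tag{15}$$

### Step 4. The limit

The function $\theta^n$ solves (QG) with right side $F^n=\varepsilon_n\Delta\theta^n$. By (14),

$$\sup_J|F^n|_0\le C2^{-n}|\theta^0|_0 .$$

By (11) and (13), the sequence $(\theta^n)$ is Cauchy in $C([0,t_0];B)$ for every $t_0\in J$. Let $\theta\in C(J;B)$ be its limit. By (3), $\theta^n\to\theta$ and $R^\perp\theta^n\to v=R^\perp\theta$ uniformly on $[0,t_0]\times\mathbb R^2$. So $\theta$ solves (QG) with datum $\theta^0$. By Fatou's lemma, $\theta$ satisfies (15). In particular, $\theta\in L^1(J;\dot B^{s+\alpha}_{p,1})$.

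It remains to prove continuity in $B^s_{p,1}$. For fixed $l\ge0$,

$$\partial_tS_l\theta=-S_l\operatorname{div}(v\theta)-\Lambda^\alpha S_l\theta$$

is bounded in $L^p$ on $[0,t_0]$, because $v$ is bounded there and $\theta$ is bounded in $L^p$. Thus $S_l\theta$ is continuous in time with values in $L^p$. Being band-limited, it is also continuous with values in $B^s_{p,1}$. By (15),

$$\sup_J\|\theta-S_l\theta\|_{B^s_{p,1}}\le C_s\sum_{j\ge l}2^{js}\sup_J\|\theta_j\|_p\longrightarrow0\qquad(l\to\infty).$$

Hence $\theta\in C(J;B^s_{p,1})\cap C(J;B)\subset C(J;\mathcal X^s_p)$. This proves Theorem 1. ∎

## 6. Remarks

**Lifespan.** We can write

$$E(T)=\sum_j\min(1,T2^{j\alpha})\,2^{j(1-\alpha)}\|\theta^0_j\|_\infty .$$

The critical lifespan criterion in [HK, Remark 2] has the factor $(1-e^{-cT2^{j\alpha}})^{1/2}$ in place of $\min(1,T2^{j\alpha})$. Up to constants, Theorem 1 removes the square root. Also, $E(T)\le T^\gamma|\theta^0|_{1-\alpha+\gamma\alpha}$ for $0<\gamma\le1$. So for smoother data the lifespan is at least $(\eta/|\theta^0|_{1-\alpha+\gamma\alpha})^{1/\gamma}$.

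**Higher regularity in Corollary 5.** If $v=R^\perp\theta$, Proposition 4(b) extends Corollary 5 to all $\sigma\ge1$, with $\|\nabla v\|_\infty+\|\nabla\theta\|_\infty$ in the exponent. The last sentence of [HK, Theorem 1.2] states this extension with $\|\nabla v\|_\infty$ alone. We neither prove nor use that form. The difference does not affect Theorem 1, since $|\theta|_1$ controls both quantities.
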